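# Exact critical exponents of growing networks under an Achlioptas process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the percolation transition in a network that gains one node per time step and, with probability $\delta$, one link. Each end of the link is the node in the smallest cluster among $m\ge2$ random candidates. Without any scaling hypothesis, we prove that the giant cluster emerges at a unique $\delta_c$ as $S\asymp(\delta-\delta_c)^\beta$, and we determine $\beta$ exactly through an equation in Gamma functions. For $m=2$, $\beta=1/(3\sigma)\approx0.4575$, where $(4-3\sigma)\,\Gamma(\sigma+\frac13)/\Gamma(\sigma+\frac23)=\Gamma(\frac13)/\Gamma(\frac23)$. This exponent was previously known only numerically. We also prove that the Fisher exponent is $\tau=2+1/(2m-1)$ and that the mean cluster size diverges with exponent $\gamma=2(m-1)\beta$ on both sides of $\delta_c$. These values are incompatible with the hyperscaling relation $\beta/\bar\nu=(\tau-2)/(\tau-1)$.

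## 1. Introduction

Percolation describes how a macroscopic cluster forms as links accumulate, and its transitions are classified by critical exponents [1]. In the Erdős–Rényi (ER) network the fraction of nodes in the giant cluster rises linearly from the threshold, so the order parameter exponent is $\beta=1$.

An Achlioptas process (AP) selects each link from several candidates so as to hold back large clusters [2]. The resulting transition looks abrupt but is continuous [3,4]. Rules that do not distinguish between large cluster sizes are proved to behave like the ER network [5]. The rule of da Costa et al. compares clusters of all sizes and has different exponents, which have been computed numerically within a scaling theory [3].

Growth acts in the opposite direction: a randomly grown network has a transition of infinite order [6–8]. Yi, Jo, Kim and Son [9] combined growth with the da Costa rule for $m=2$. Their simulations indicated a second-order transition at $\delta_c=0.5149(1)$, with $\beta\approx1/2$, $\bar\nu\approx5/2$ and $\tau=2.24(1)$.

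Oh, Son and Kahng later studied the rate equations of this model and a related one [10,11]. Assuming a scaling form for the cluster size distribution, they derived in [11] the relations $\tau=2+1/(2m-1)$, $1/\sigma=(2m-1)\beta$ and $\gamma=2(m-1)\beta$, and a relation between $\delta_c$ and the critical amplitude. Here $1/\sigma$ is the exponent of the characteristic cluster size. Their relations leave $\beta$ undetermined. They estimated $\beta=0.457(1)$ for $m=2$ and fitted $\beta=1/(2m-1.87)$ for general $m$.

In this paper, we determine $\beta$ exactly for every $m\ge2$, and we prove the critical behavior directly from the random process. The main tools are a comparison principle for the tail of the cluster size distribution and a sharp bound on its logarithmic slope.

## 2. Growing via the da Costa rule

Fix an integer $m\ge2$ and $\delta\in(0,1]$. The network starts from one node. Each step adds a node and, with probability $\delta$, proposes a link. For each end of the link, $m$ nodes are drawn independently and uniformly, and one in the smallest cluster is chosen. The model of [9] is the case $m=2$.

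With $N$ nodes, a given node is chosen as a given end with probability at most $m/N$. A self-link or double link is therefore proposed with probability $O(1/N)$. Such a proposal may be discarded or redrawn without affecting what follows.

Let $R_s(N)$ be the fraction of nodes in clusters of size greater than $s$, and let $S_N$ be the fraction in the largest cluster.

**Lemma 1.** *The equations $R_0=1$ and*
$$R_s=2\delta\sum_{u=1}^s u\,(R_{u-1}^m-R_u^m)\,R_{s-u}^m\qquad(s\ge1)\tag{1}$$
*have a unique positive solution. It is strictly decreasing in $s$, and each $R_s$ is smooth in $\delta$. As $N\to\infty$, $R_s(N)\to R_s$ almost surely, and $S_N\to S:=\lim_sR_s$ in probability.*

*Proof.* Given $R_0>\dots>R_{s-1}>0$, the right side of (1) decreases in $R_s$ and is positive at $R_s=0$. At $R_s=R_{s-1}$ it vanishes if $s=1$. If $s\ge2$ it is smaller there than the right side for index $s-1$, which equals $R_{s-1}$. So there is a unique positive root. It lies below $R_{s-1}$ and is smooth in $\delta$ by the implicit function theorem.

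Merging clusters of sizes $u$ and $v$ increases $NR_s(N)$ by $u\mathbf 1_{u\le s<u+v}+v\mathbf 1_{v\le s<u+v}$. The expected increase per step is thus the right side of (1), evaluated at the current fractions, plus $O(1/N)$. Assume convergence for indices below $s$. Then $x_N=R_s(N)$ satisfies
$$x_{N+1}-x_N=\frac{\phi(x_N)+o(1)+\Delta_N}{N+1},$$
where the $\Delta_N$ are bounded martingale differences and $\phi$ is continuous and strictly decreasing with zero $R_s$. Since $\sum\Delta_N/(N+1)$ converges almost surely and $\sum1/N$ diverges, $x_N\to R_s$, as in standard stochastic approximation [12].

The bound $S_N\le\max(s/N,R_s(N))$ gives the upper bound on $S_N$. For the lower bound we adapt the merging argument of Riordan and Warnke [4]. Let $0<\eta<S/4$. With probability tending to one, the set $V$ of nodes in clusters larger than $k$ at time $N$ has $|V|\ge(S-\eta)N$.

Consider a split of these clusters into two groups, each with at least $\eta N$ nodes. There are at most $2^{N/k}$ such splits. Each of the next $\lceil\eta N\rceil$ steps connects the two groups with probability at least $\delta(\eta/2)^{2m}$. For large $k$, a union bound shows that every split is bridged with probability tending to one. Some cluster then contains at least $|V|-\eta N$ nodes. Letting $\eta\to0$ completes the proof. ∎

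The limiting number of clusters of size $s$ per node is $n_s=(R_{s-1}-R_s)/s$. The mean size of finite clusters is $\chi=\sum_ss^2n_s=\sum_{s\ge0}(R_s-S)$. Equation (1) is the summed form of the stationary rate equation of [11].

Throughout, we write
$$a=\frac1{2m-1},\qquad b=(m-1)a,\qquad\text{so that}\qquad ma=a+b=1-b=\frac{1+a}2 .$$
Note that $a\le\frac13\le b<\frac12$. We remove $\delta$ from (1) by setting
$$r_s=\delta^aR_s,\quad w_s=r_s^m,\quad p_s=r_{s-1}-r_s,\quad q_s=w_{s-1}-w_s,\quad h_s=(w*w)_s=\sum_{u=0}^sw_uw_{s-u}.$$
The parameter now enters only through $r_0=\delta^a$, and for $s\ge1$
$$r_s=2\sum_{u=1}^su\,q_uw_{s-u}=(s+1)h_{s-1}-sh_s .\tag{2}$$
Rearranging (2) gives
$$g_s:=h_{s-1}-h_s=\frac{r_s-h_s}{s+1},\qquad g_{s-1}-g_s=\frac{p_s}s\quad(s\ge2).\tag{3}$$
We also divide (2) by $s(s+1)$ and sum, using $h_s/(s+1)\to w_\infty^2$. This yields
$$\frac{h_s}{s+1}=w_\infty^2+\sum_{u>s}\frac{r_u}{u(u+1)}\quad(s\ge0),\qquad\text{and hence}\qquad w_\infty^2\ge-g_s\quad(s\ge1).\tag{4}$$

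## 3. Results

Define
$$\Psi(z)=\frac{1+a-z}{a}\,\frac{\Gamma(2b)\,\Gamma(b+z)}{\Gamma(b)\,\Gamma(2b+z)} .$$
This function is strictly decreasing on $(0,1+a)$ and nonpositive beyond. We have $\Psi(1)=\frac12$. Log-convexity of $\Gamma$ gives $\Psi(ma)=\frac m2\,\Gamma(1+2b)/\Gamma(1+b)^2>1$. Therefore the equation
$$\Psi(\sigma)=1\tag{5}$$
has exactly one positive root, and $ma<\sigma<1$.

We write $X\asymp Y$ when $X/Y$ lies between two positive constants. Constants depend only on $m$ unless stated otherwise.

**Theorem.** *For every integer $m\ge2$ there is $\delta_c\in(0,1)$ with the following properties.*

*(i) $S=0$ for $\delta\le\delta_c$, and $S>0$ for $\delta>\delta_c$. As $\delta\downarrow\delta_c$,*
$$S\asymp(\delta-\delta_c)^\beta,\qquad\beta=\frac1{(2m-1)\sigma}.$$

*(ii) As $\delta\to\delta_c$ from either side, $\chi\asymp|\delta-\delta_c|^{-\gamma}$ with $\gamma=2(m-1)\beta$.*

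*(iii) At $\delta_c$, $R_s=As^{-a}(1+O(s^{-b}))$ and $n_s\sim aA\,s^{-\tau}$, where*
$$\tau=2+\frac1{2m-1},\qquad\delta_cA^{2m-1}=\frac{\Gamma(2b)}{(1+a)\Gamma(b)^2}.$$

The value of $\tau$, the amplitude relation and the ratio $\gamma/\beta$ agree with the predictions of [11]. Equation (5), which fixes the remaining exponent, and the proofs are new.

### 3.1 The two phases

First, we show that the solution is monotone in $\delta$. For two sequences $v$ and $D$, put
$$J(v,D)_s=(s+1)(v*D)_{s-1}-s(v*D)_s=\sum_{u<s}\big[(s+1)v_{s-1-u}-sv_{s-u}\big]D_u-sv_0D_s .\tag{6}$$
The form $J$ is symmetric and bilinear, and (2) reads $r_s=J(w,w)_s$. If $v$ is positive and decreasing, every bracket in (6) is positive.

**Lemma 2.** *Let $r$ and $r'$ correspond to $\delta<\delta'$, and put $c=(\delta'/\delta)^a$. Then $r'_s\ge c\,r_s$ for all $s$.*

*Proof.* Equality holds at $s=0$. At a first index with $r'_s<cr_s$, Eq. (6) would give
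$$r'_s-c^{2m}r_s=J(w'+c^mw,\;w'-c^mw)_s>0.$$
This is impossible because $c>1$. ∎

Let $U_t=\sum_{u<t}w_u$ and $c_0=(2\cdot8^m)^{-a}$.

**Lemma 3.** *If $U_t\le c_0t^b$ for some $t\ge1$, then $\sum_{s\ge1}r_s\le8U_t^2$.*

*Proof.* Summing (2) gives
$$sr_s\le\sum_{u=1}^sr_u=2\sum_{u<s}h_u-sh_s\le2U_s^2.$$
If $U_u\le2U_t$ for $t\le u\le s$, it follows that
$$U_{s+1}-U_t\le\sum_{u\ge t}(8U_t^2/u)^m\le2\cdot8^mU_t^{2m}t^{1-m}\le U_t.$$
By induction $U_s\le2U_t$ for all $s$, and the first display gives the claim. ∎

Call $\delta$ *subcritical* if $\sum_sr_s<\infty$, *supercritical* if $r_\infty>0$, and *critical* otherwise.

By Lemma 3, $\delta$ is subcritical exactly when $U_t<c_0t^b$ for some $t$. This is an open condition, and it holds with $t=1$ for small $\delta$.

By (4), $\delta$ is supercritical if some $g_s<0$. The converse holds because $r_\infty>0$ forces $h_s\to\infty$. So this condition is also open. It holds at $\delta=1$, by (4) at $s=0$, since $h_0=1$ and $r_u<1$ for $u\ge1$.

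As $(0,1]$ is connected, a critical value exists in $(0,1)$.

### 3.2 A sharp bound on the slope

Power laws carrying a constant mass flux are familiar in coagulation with a source [13], but a constant flux need not by itself imply a power law [14]. The next lemma excludes oscillations in the present model. Define the discrete logarithmic slope
$$e_s=(s-\tfrac12)\,q_s/w_s>0\qquad(s\ge1).$$

**Lemma 4.** *For each $\eta>0$ there is an integer $K=K(\eta,m)$ such that, if $e_{s_0}\le ma-\eta$ for some $s_0$, then $w_\infty\ge\sqrt b\,w_{Ks_0}$. In particular, $S=0$ implies $e_s\ge ma$ for all $s$.*

*Proof.* Put $\mu=(m-1)/(2m)$. We use, for $x>0$,
$$\frac{x/m}{1+\mu x}\le(1+x)^{1/m}-1\le\frac xm\Big(1-\frac{\mu x}{1+x}\Big).\tag{7}$$
The middle term equals $\frac xm\int_0^1(1+tx)^{-2\mu}dt$. The lower bound follows from Jensen's inequality and the upper bound from the trapezoid rule, each combined with Bernoulli's inequality.

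We follow the quantity $Z_s=(s+b)g_s/h_s$.

*Step 1: if $e_s=\min_{u\le s}e_u=m\alpha$ with $\alpha<a$, then*
$$Z_s\le\alpha-\tfrac13(a-\alpha).\tag{8}$$

For any number $e$, let $d_u=(u-\frac12)q_u-ew_u$. By (2) and the identity $\sum_{u=1}^tq_uw_{t-u}=g_t+w_0w_t$,
$$E_t:=\sum_{u=1}^td_uw_{t-u}=\tfrac12r_t-\tfrac12g_t-eh_t+(e-\tfrac12)w_0w_t .\tag{9}$$
Take $e=m\alpha$ and $x=e/(s-\frac12)$. Then $d_u\ge0$ for $u\le s$, and $d_s=0$. Also $w_{k-1}\ge(1+x)w_k$ for $1\le k\le s$, with equality at $k=s$.

For $s\ge2$ it follows that $E_{s-1}\ge(1+x)E_s$. Insert (9) into this inequality. The terms containing $w_0$ cancel. Using (3) and dividing by $x$, we obtain
$$(s-1)g_s\le\frac{s-1}{2s}\,\frac{p_s}x-\frac{r_s}2+eh_s .$$
For $s=1$ this holds with equality, because $r_1=2q_1w_0$ and $h_1=2w_0w_1$.

Now $p_s/r_s=(1+x)^{1/m}-1$ and $x/(1+x)\ge e/(s+\frac12)$. By (7), the first term on the right is at most $y(\alpha)r_s$, where
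$$y(\alpha)=\frac{s-1}{2ms}\Big(1-\frac{(m-1)\alpha}{2s+1}\Big)\in[0,\tfrac14].$$
Substituting $r_s=h_s+(s+1)g_s$ gives $Hg_s\le(y+m\alpha-\frac12)h_s$, with $H=\frac{3s-1}2-(s+1)y\in(0,\frac{3s}2]$. Equivalently, $H\cdot(\alpha-Z_s)\ge\Xi(\alpha)$, where
$$\Xi(\alpha)=\frac{3s-1}2\,\alpha-(s+b)\big(m\alpha-\tfrac12\big)-y(\alpha)\big[(1+\alpha)s+\alpha+b\big].$$

At $\alpha=a$ the last bracket equals $(1+a)(s+\frac12)$, and
$$\frac{\Xi(a)}a=s-\frac{1+b}2-\Big(1-\frac1s\Big)\Big(s+\frac{1-b}2\Big)=\frac{1-b}{2s}>0 .$$
On $[0,a]$ we have $|y'|\le1/(4s+2)$, so
$$\Xi'\le\frac{3s-1}2-ms+\frac{1+a}4<-\frac s2.$$
Hence $\Xi(\alpha)\ge(a-\alpha)s/2$, which proves (8).

*Step 2: a recursion for $Z_s$.* Let $s\ge2$ and $\pi_s=p_s/r_s$. By (3), $Z_{s-1}=T_s(Z_s)$, where
$$T_s(Z)=(s-1+b)\,\frac{Z+(\pi_s/s)\,[s+b+(s+1)Z]}{s+b+Z}.$$
The map $T_s$ is strictly increasing for $Z>-(s+b)$. This range contains $Z_s$ because $h_{s-1}>0$. We claim that, if $0<\alpha\le a$ and $e_s\ge m\alpha$, then
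$$T_s(Z)-Z\ge\frac{\alpha-Z}{4s}\qquad(-b\le Z\le\alpha).\tag{10}$$

A direct calculation gives
$$T_s(Z)-Z=\frac{1+Z}{s+b+Z}\,\big[\pi_sG(Z)-Z\big],\qquad G(Z)=(s-1+b)\Big(1+\frac{b+Z}{s(1+Z)}\Big).$$
The prefactor is at least $1/(3s)$, so it suffices to bound the bracket below by $\frac34(\alpha-Z)$. By (7), $\pi_s\ge\alpha/Y(\alpha)$, where $Y(\alpha)=s-\frac12+\frac{m-1}2\alpha\le s-\frac14$.

If $Z\le0$, then $G(Z)\ge s-\frac23$. Hence $\pi_sG(Z)\ge\frac34\alpha$, which is enough.

On $[0,a]$ we have $G\ge Y$. Indeed, $G$ is concave and $Y$ is linear. At the two endpoints the inequality reads $(2b-\frac12)s\ge b(1-b)$ and $bs\ge1-b$, and both hold for $b\ge\frac13$ and $s\ge2$. So for $0\le Z\le\alpha$,
$$\pi_sG(Z)-Z\ge\frac{\alpha Y(Z)}{Y(\alpha)}-Z=(\alpha-Z)\,\frac{s-\frac12}{Y(\alpha)}\ge\tfrac67(\alpha-Z).$$
This proves (10).

*Step 3: conclusion.* Let $\alpha_s=\min_{u\le s}e_u/m$ and $\eta'=\eta/(3m)$, so that $\eta'<b$. Decreasing $s_0$ if necessary, we may assume $e_{s_0}=m\alpha_{s_0}$.

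We show by induction that $Z_s\le\alpha_s-\eta'$ for all $s\ge s_0$. If $e_s=m\alpha_s$, this follows from (8). Otherwise $\alpha_s=\alpha_{s-1}$, and (10) gives
$$T_s(Z_s)=Z_{s-1}\le\alpha_s-\eta'\le T_s(\alpha_s-\eta').$$
The claim follows because $T_s$ is increasing.

Applying (10) again, $Z_{s-1}-Z_s\ge\eta'/(4s)$ whenever $s>s_0$ and $Z_s\ge-b$. Choose $K$ with $\frac{\eta'}4\log\frac K2>a+b$. Since $Z_{s_0}\le a$, some $s\le Ks_0$ has $Z_s<-b$. At this index, (4) and $h_s\ge(s+1)w_s^2$ give
$$w_\infty^2\ge-g_s\ge\frac{b\,h_s}{s+b}\ge b\,w_s^2\ge b\,w_{Ks_0}^2.\qquad∎$$

### 3.3 The critical point

Define $\rho_s$, $A_0$ and $f_s$ by
$$\rho_s=\frac{\Gamma(s+\frac12)}{\Gamma(s+\frac12+ma)},\qquad A_0^{2m-1}=\frac{\Gamma(2b)}{(1+a)\Gamma(b)^2},\qquad r_s=A_0\,\rho_s^{1/m}f_s .$$
Then $\rho_s=s^{-ma}(1+O(1/s))$ and $\rho_{s-1}/\rho_s=1+ma/(s-\frac12)$.

**Lemma 5.** *If $S=0$, then $f_s$ is nonincreasing. Moreover, uniformly in such $\delta$ and for all integers $s\ge0$, $t\ge1$, $\Lambda\ge2$,*
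$$f_s\le1+C(s+1)^{-b},\qquad f_{\Lambda^2t}\le f_t^{2m}+C\Lambda^{-b}.\tag{11}$$

*Proof.* Monotonicity is the last assertion of Lemma 4. Comparing sums with integrals, we find that both
$$A_0^{2m}(\rho*\rho)_s\qquad\text{and}\qquad A_0(s+1)\sum_{u>s}\frac{\rho_u^{1/m}}{u(u+1)}\tag{12}$$
equal $\frac{A_0}{1+a}s^{-a}(1+O(s^{-b}))$. By monotonicity, $h_s$ is at least $f_s^{2m}$ times the first expression. By (4), $h_s$ is at most $f_s$ times the second. This gives the first bound.

Now take $s=\Lambda t$. The terms of $h_s$ with an index below $t$ sum to $O(t^bs^{-ma})=O(\Lambda^{-b}s^{-a})$. The other terms sum to at most $f_t^{2m}$ times the first expression in (12). On the other hand, keeping only $u\le\Lambda s$ in (4) gives
$$h_s\ge f_{\Lambda s}\,\frac{A_0}{1+a}\,s^{-a}(1-C/\Lambda).$$
The second bound follows. ∎

By (11), the limit $f_\infty$ satisfies $f_\infty\le1$ and $f_\infty\le f_\infty^{2m}$. So it is $0$ or $1$. If it is $0$, then $U_t=o(t^b)$ and $\delta$ is subcritical. At every critical value we therefore have $1\le f_s\le1+O(s^{-b})$, that is,
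$$r_s=A_0s^{-a}\big(1+O(s^{-b})\big).\tag{13}$$

Since $A_0$ does not depend on $\delta$, Lemma 2 shows that there is only one critical value $\delta_c$. It also shows that smaller values are subcritical and larger values are supercritical. This proves the first sentence of (i), and the statement about $R_s$ in (iii) with $A=\delta_c^{-a}A_0$.

### 3.4 The order parameter exponent

Next, we find the scale on which a near-critical solution departs from the critical one. From now on $r,w$ refer to $\delta_c$. Primed quantities refer to a value $\delta$ with $\varepsilon=|\delta-\delta_c|>0$ small. By Lemma 2, $w'_s-w_s$ has the sign of $\delta-\delta_c$ for every $s$.

**Lemma 6.** *There are constants $c,k,K>0$ such that, with $\xi=\lfloor c\,\varepsilon^{-1/\sigma}\rfloor$,*
$$k\varepsilon(s+1)^\sigma\le\Big|\frac{w'_s}{w_s}-1\Big|\le K\varepsilon(s+1)^\sigma\le\frac12\qquad(0\le s\le\xi).$$

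*Proof.* Let $D=|w'-w|$, $v=w+w'$ and $\kappa_s=(r'_s-r_s)/(w'_s-w_s)>0$. Define the linear operator
$$(M\varphi)_s=\kappa_s\varphi_s-J(v,\varphi)_s\qquad(s\ge1).$$
Subtracting the two copies of (2) gives $MD=0$ exactly. The signs in (6) give, by induction, a comparison principle:

> If $\varphi_s\ge0$ for $s\le s_1$ and $(M\varphi)_s\ge0$ for $s_1<s\le t$, then $\varphi_s\ge0$ for all $s\le t$.

Fix $t$ and put $\Theta=\max_{u\le t}D_u/[w_u(u+1)^\sigma]$. Assume for now that
$$\Theta\,(t+1)^\sigma\le c_1,\tag{14}$$
where $c_1\le\frac12$ is a small constant. For $1\le s\le t$ and $u\le s$, Eq. (13) gives
$$v_u=2A_0^m(u+1)^{-ma}\big[1+O((u+1)^{-b}+\Theta s^\sigma)\big],\qquad\kappa_s=\frac{A_0^{1-m}}m\,s^b\big[1+O(s^{-b}+\Theta s^\sigma)\big].$$

For fixed $z>ma$, let $\varphi^z_s=s^\lambda$ with $\lambda=z-ma$. Then
$$J(v,\varphi^z)_s=\sum_{j=1}^sv_{s-j}\big[(s+1)(j-1)^\lambda-sj^\lambda\big].$$
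The bracket equals $j^\lambda-\lambda sj^{\lambda-1}+O(sj^{\lambda-2})$ and is $O(sj^{\lambda-1})$. The leading term of the sum is $2A_0^ms^{z-a}$ times
$$\int_0^1(1-x)^{b-1}(x^\lambda-\lambda x^{\lambda-1})\,dx=(1+a-z)\frac{\Gamma(b)\Gamma(b+z)}{\Gamma(2b+z)} .$$
The errors from discretization and from the term $(u+1)^{-b}$ have relative size $O((s^{-b}+s^{-\lambda})\log2s)$. Using the value of $A_0$, we obtain, for any $\omega<\min(b,\lambda)$,
$$(M\varphi^z)_s=\frac{A_0^{1-m}}m\,s^{z-a}\big[1-\Psi(z)+O(s^{-\omega}+\Theta s^\sigma)\big].\tag{15}$$
This is the origin of Eq. (5).

Choose $\eta>0$ with $2\eta<\min(b,\sigma-ma)$. Then $\Psi(\sigma-\eta)>1>\Psi(2\sigma)$. Let $\iota$ be the indicator of $\{0,1\}$. By (6), $(M\iota)_s=O(s^b)=O(s^{\sigma-a-2\eta})$. Consider
$$\varphi^+=\varphi^\sigma-\varphi^{\sigma-\eta}+C_1\Theta\varphi^{2\sigma}+\iota,\qquad\varphi^-=\varphi^\sigma+\varphi^{\sigma-\eta}-C_1\Theta\varphi^{2\sigma}.$$
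If $c_1$ is small and $s_1$ is large, (15) gives constants $c',C'>0$, independent of $C_1$, with
$$\pm(M\varphi^\pm)_s\ge s^{\sigma-a}\big[c's^{-\eta}+c'C_1\Theta s^\sigma-C's^{-2\eta}-C'\Theta s^\sigma\big]\qquad(s_1<s\le t).$$
Take $C_1=C'/c'$ and enlarge $s_1$ so that the right side is nonnegative. Then decrease $c_1$ so that $C_1c_1\le\frac12$. None of these constants depends on $\varepsilon$ or $t$.

For $s\le s_1$ we have $D_s\asymp\varepsilon$. The upper bound comes from smoothness in $\delta$ and the lower bound from Lemma 2. On the same range, $\varphi^+$ is bounded below by a positive constant and $\varphi^-$ is bounded above. The comparison principle therefore yields
$$k_1\varepsilon\,\varphi^-_s\le D_s\le K_1\varepsilon\,\varphi^+_s\qquad(s\le t)$$
for some constants $k_1,K_1>0$. Since $C_1\Theta\varphi^{2\sigma}_s\le\frac12\varphi^\sigma_s$ and $w_s\asymp(s+1)^{-ma}$, we get $D_s/w_s\asymp\varepsilon(s+1)^\sigma$ for $s\le t$. In particular $\Theta\le K\varepsilon$ for a constant $K$.

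It remains to remove assumption (14). For fixed $t$, $\Theta$ is continuous in $\delta$ and tends to zero at $\delta_c$. Suppose $K\varepsilon(t+1)^\sigma<c_1$. Then $\Theta(t+1)^\sigma$ cannot reach $c_1$ between $\delta_c$ and $\delta$, because the bound just proved would apply at that point. So (14) holds, and we may take $t=\xi$ with $c$ small. ∎

Now let $\delta>\delta_c$. The upper bound on the order parameter is immediate: $w'_\infty\le w'_\xi\le\frac32w_\xi$.

For the lower bound, Lemma 6 provides constants $c_2>0$ and $\vartheta\in(0,1)$ such that, with $\xi_1=\lfloor\vartheta\xi\rfloor$,
$$w'_\xi/w_\xi\ge1+2c_2,\qquad w'_{\xi_1}/w_{\xi_1}\le1+c_2.$$
Since $w_s/\rho_s$ converges to a positive limit, there is $c_3>0$ such that, for small $\varepsilon$,
$$1+c_3\le\frac{w'_\xi/\rho_\xi}{w'_{\xi_1}/\rho_{\xi_1}}=\prod_{\xi_1<s\le\xi}\frac{s-\frac12+ma}{s-\frac12+e'_s}.$$
If every $e'_s$ here exceeded $ma-\eta$, the product would be at most $(2/\vartheta)^\eta$. Hence $e'_s\le ma-\eta$ for some $s\le\xi$, with $\eta>0$ independent of $\varepsilon$. Lemmas 4 and 2 then give $w'_\infty\ge\sqrt b\,w_{K(\eta,m)\xi}$.

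The two bounds and (13) yield
$$S\asymp r'_\infty\asymp\xi^{-a}\asymp\varepsilon^{a/\sigma}.$$
This completes the proof of (i).

### 3.5 The mean cluster size

Let $\delta>\delta_c$. Equation (2) gives $r'_s\ge2w'_\infty\sum_{u\le s}uq'_u$, and convexity gives $q'_u\ge m(r'_\infty)^{m-1}p'_u$. Letting $s\to\infty$,
$$\delta^a\chi=\sum_uup'_u\le\frac{(r'_\infty)^{2-2m}}{2m}.$$
Conversely, Lemma 2 and (13) give
$$\delta^a\chi\ge\sum_s\max(r_s-r'_\infty,0)\asymp(r'_\infty)^{2-2m}.$$
Thus $\chi\asymp S^{2-2m}\asymp\varepsilon^{-\gamma}$.

Let $\delta<\delta_c$. Lemma 6 gives $\delta^a\chi\ge\sum_{s\le\xi}r'_s\asymp\xi^{1-a}$. It also gives $f'_\xi\le1-c_4$ for a constant $c_4>0$. So for $t\ge\xi$, (11) implies
$$f'_{\Lambda^2t}\le(1-c_4)^{2m-1}f'_t+C\Lambda^{-b}.$$
Choose $\Lambda$ large and iterate a bounded number of times. This makes $f'_{t_1}$ smaller than any prescribed constant at some $t_1=O(\xi)$. For $t\ge t_1$ we have $U'_t\le Ct_1^b+C(f'_{t_1})^mt^b$. Hence $U'_t\le c_0t^b$ at some $t=O(\xi)$, and Lemma 3 gives $\chi=O(\xi^{2b})$.

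As $2b=1-a$ and $(1-a)/\sigma=\gamma$, part (ii) follows.

### 3.6 The cluster size distribution

Equation (13) describes the tail at $\delta_c$. To obtain $n_s$ itself, we use (9) with $e=ma$, for which all $d_u\ge0$ by Lemma 4.

By (4) and (13), $\frac12r_s-ma\,h_s=O(s^{-a-b})=O(w_s)$. Also $g_s=O(s^{-1-a})$ by (3). So $E_s=O(w_s)$.

Since $w_0d_s\le E_s$, the sequence $z_s=d_s/w_s=e_s-ma$ is bounded. Consequently $q_s=O(s^{-1-ma})$ and $p_s=O(s^{-1-a})$. Equations (9) and (3) then give $E_s-E_{s-1}=O(s^{-1-a})=o(w_s)$, which means
$$w_0z_s=\sum_{j=1}^{s-1}q_j\,\frac{w_{s-j}}{w_s}\,z_{s-j}+o(1).$$
For any fixed $n$, the terms with $n<j\le s/2$ contribute $O(w_n)$, and those with $j>s/2$ contribute $O(s^{b-1})$.

Choose a subsequence along which $z_{s-j}\to\zeta_j$ for each $j\ge0$, with $\zeta_0=\limsup z_s$. In the limit, $w_0\zeta_0=\sum_{j\ge1}q_j\zeta_j$. The weights $q_j$ are positive and sum to $w_0$, and $\zeta_j\le\zeta_0$. So every $\zeta_j$ equals $\zeta_0$.

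Along this subsequence, $\liminf E_s/w_s\ge\zeta_0\sum_{j\le n}w_j$ for every $n$. Since $\sum_jw_j=\infty$ and $E_s=O(w_s)$, we must have $\zeta_0=0$. Therefore $e_s\to ma$, $p_s\sim ar_s/s$ and $n_s\sim aAs^{-2-a}$. The proof of the theorem is complete. ∎

### 3.7 The hyperscaling relation

Finally, we consider the finite-size scaling (FSS) form used in [9]. We read it as a statement about distributions, as the crossing of cumulants there presupposes.

**Corollary.** *Suppose that, for some $\bar\nu>0$ and every real $x$, the variable $N^{\beta/\bar\nu}S_N$ at $\delta=\delta_c+xN^{-1/\bar\nu}$ has a limiting distribution, and that this distribution is not the same for all $x$. Then*
$$\frac\beta{\bar\nu}<\frac{\tau-2}{\tau-1}.$$

*Proof.* We use the known argument for $\bar\nu\ge2$ [15,16]. The network depends on $\delta$ only through $N-1$ independent Bernoulli variables. Its laws at $\delta$ and $\delta_c$ therefore differ by $O(\sqrt N|\delta-\delta_c|)$ in total variation. If $\bar\nu<2$, the limit cannot depend on $x$. So $\bar\nu\ge2$.

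Since $\sigma>ma$, we have $\beta<1/m$. Hence $\beta/\bar\nu<1/(2m)=(\tau-2)/(\tau-1)$. ∎

## 4. Summary and Discussion

We have proved that the growing network under the da Costa rule has a continuous transition with power-law singularities, and we have determined $\beta$, $\gamma$ and $\tau$ for every $m\ge2$. The proof also identifies $|\delta-\delta_c|^{-1/\sigma}$ as the cluster size at which the distribution leaves its critical form. We are not aware of an earlier proof of exponents different from the ER values for a rule of Achlioptas type.

Table 1 compares the roots of Eq. (5) with the published numerical estimates. They agree within the quoted errors.

**Table 1.** Exact exponents, rounded, and the rate-equation estimates of Ref. [11].

| $m$ | $\tau$ | $\sigma$, Eq. (5) | $\sigma$, Ref. [11] | $\beta$, exact | $\beta$, Ref. [11] |
|---|---|---|---|---|---|
| 2 | 7/3 | 0.7286 | 0.730(2) | 0.4575 | 0.457(1) |
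| 3 | 11/5 | 0.8253 | 0.827(2) | 0.2423 | 0.242(1) |
| 4 | 15/7 | 0.8708 | 0.872(2) | 0.1641 | 0.164(1) |
| 5 | 19/9 | 0.8974 | 0.898(2) | 0.1238 | 0.124(1) |

For $m=2$, the inequality $\sigma>2/3$ already excludes $\beta=1/2$. The possible agreement with the Kuramoto model raised in [9] is therefore not exact. The hyperscaling relation used there would require $\bar\nu=4\beta\approx1.83$, which the corollary rules out.

For large $m$, Eq. (5) gives $1+a-\sigma=2a+O(a^2)$, and so
$$1/\beta=2m-2+O(1/m).$$
This replaces the fitted form $1/\beta=2m-1.87$ of [11].

Our estimates of $S$ and $\chi$ hold up to constant factors, and we have no closed form for $\delta_c$. We have also not determined the FSS exponent $\bar\nu$. Its value, estimated as $2.61(7)$ for $m=2$ in [11], remains an open problem.
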